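# A short proof of the bounds on the index of Simon's congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_k(n)$ be the number of classes of words over $k$ letters when words with the same subwords of length at most $n$ are identified. Karandikar, Kufleitner and Schnoebelen proved explicit bounds showing that $\log C_k(n)=\Theta(n^{k-1}\log n)$ for fixed $k$. We give a short, self-contained proof of their bounds, with the same constants, for all $k,n\ge2$. The upper bound follows from one exchange argument inside a shortest word of a class and one use of the AM–GM inequality. The proof also gives the leading constant: $\log C_k(n)\sim (n/(k-1))^{k-1}\log n$.

## 1. Introduction

An *occurrence* of a word $w$ in a word $x$ is a set of positions of $x$ whose letters, read from left to right, spell $w$. If one exists, $w$ is a *subword* of $x$. A *factor* is a block of consecutive letters, and we identify it with its interval of positions. Write $x\sim_n y$ if $x$ and $y$ have the same subwords of length at most $n$. This is Simon's congruence [7]. Let $C_k(n)$ be its number of classes over a $k$-letter alphabet.

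Throughout, $k,n\ge 2$, logarithms are to base 2, and
$$F=\left(\frac{n+2k-3}{k-1}\right)^{k-1}.$$

### Previous results

Sakarovitch and Simon [6] raised the problem of evaluating $C_k(n)$. Kátai-Urbán et al. [5] estimated it for fixed $n$ and growing $k$. Fleischmann et al. [1] determined it exactly for $k=2$. For a general fixed alphabet, the best bounds I know of are the following.

**Theorem 1** (Karandikar, Kufleitner and Schnoebelen [3]). *For all $k,n\ge2$,*
$$\left(\frac nk\right)^{k-1}\log\frac nk\;<\;\log C_k(n)\;<\;k\,F\,\log n\,\log k .$$

The only earlier proof I know is the original one, where most of the work lies in the upper bound. Two lemmas on replacing factors by congruent factors lead to a recurrence, which bounds $C_k(n)$ by a sum of products of values of $C_{k-1}$. A separate combinatorial argument treats $k=2$. The recurrence is then estimated by induction on $k$, using an inequality proved by calculus in an appendix.

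### What is new

We obtain the upper bound by counting shortest representatives directly. This removes the replacement lemmas, the recurrence and its analysis. We do not compare $\sim_n$ for different values of $n$, or even use that it is a congruence. The result is part (a) below.

**Theorem 2.**

(a) $C_k(n)<(k^2n+k)^F$.

(b) *If $e,q\ge0$ are integers with $e+(k-1)q\le n$, then $C_k(n)\ge (e+1)^{(q+1)^{k-1}}$.*

Theorem 1 follows in a few lines (Section 4). So does the next statement, which closes the constant-factor gap in Theorem 1. I have not found it stated in the literature.

**Corollary 3.** *For fixed $k\ge2$ and $n\to\infty$,*
$$\log C_k(n)=(1+o(1))\left(\frac{n}{k-1}\right)^{k-1}\log n .$$

### Ideas taken from earlier work

Part (b) is the construction of [3] with its parameters fixed in advance, and I claim no novelty for it. Like [3], we use Hébrard's arch factorization [2]. The link between deletable letters and nested alphabets goes back to Simon [7, Lemmas 3 and 4].

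Karandikar and Schnoebelen [4, Section 3] bounded the *length* of shortest representatives by the method of [3]. That length can have order $n^k$, so counting words by length cannot give Theorem 1. We use a measure that ignores the lengths of runs.

No result from these papers is assumed below.

## 2. The upper bound

Call a word *unary* if it is a power $a^e$ of a letter, with $e\ge0$. The *size* $s(x)$ of a word $x$ is the least $s\ge1$ for which
$$x=z_1c_1z_2c_2\cdots c_{s-1}z_s\qquad\text{with unary words } z_i \text{ and letters } c_i. \tag{1}$$

Let $y$ be a word that is not unary. Repeatedly cut off the shortest prefix containing all the letters of $y$, for as long as there is one. This gives the *arch factorization*
$$y=(y_1b_1)(y_2b_2)\cdots(y_{m-1}b_{m-1})\,y_m,\qquad m\ge2,$$
where the $b_i$ are letters. Each of the $m-1$ *arches* $y_ib_i$ contains every letter of $y$. Each of the $m$ *pieces* $y_i$ misses some letter of $y$.

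Joining factorizations (1) of the pieces by the letters $b_i$ shows that
$$s(y)\le m\cdot\max_i s(y_i). \tag{2}$$
The maximum is attained by a nonempty piece, since $y_1$ is nonempty and the empty word has size 1.

**Lemma.** *If $x$ is a shortest word in its $\sim_n$-class, then $s(x)\le F$.*

*Proof.* We may assume that $x$ is nonempty.

*Choose a position.* Put $x_0=x$. As long as $x_{j-1}$ is not unary, let $m_j$ be its number of pieces, and let $x_j$ be a nonempty piece of it of largest size. Each step loses a letter of the alphabet, so we reach a nonempty unary factor $x_d$ after $d\le k-1$ steps. By (2),
$$s(x)\le m_1m_2\cdots m_d .$$
Fix a position $p$ in $x_d$.

At least $m_j-2$ arches of $x_{j-1}$ are disjoint from $x_j$. Call them *side arches*. Those arising at later steps lie inside $x_j$. Hence all side arches are pairwise disjoint, and none contains $p$.

*Delete that position.* Since $x$ is shortest in its class, deleting position $p$ destroys some subword $w$ with $|w|\le n$. Thus every occurrence of $w$ in $x$ contains $p$. Choose an occurrence $S$ that maximizes $\sum_{i\in S}|i-p|$.

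We claim that $S$ meets every side arch. Suppose that it misses a side arch $I$ of $x_{j-1}$. Assume that $I$ lies to the left of $p$; the other case is symmetric. Let $i$ be the first element of $S$ to the right of $I$. Then $i\le p$, so $i$ lies in $x_{j-1}$. The letter at $i$ therefore also appears at some position $i'\in I$. Since $S$ has no element in $[i',i)$, replacing $i$ by $i'$ gives another occurrence of $w$, with a larger sum. This contradiction proves the claim.

*Apply AM–GM.* The set $S$ contains $p$ and a position in each side arch, so
$$1+\sum_{j=1}^{d}(m_j-2)\le |S|\le n .$$
Put $m_j=2$ for $d<j\le k-1$. Then $m_1+\dots+m_{k-1}\le n+2k-3$, and hence
$$s(x)\le m_1\cdots m_{k-1}\le\left(\frac{n+2k-3}{k-1}\right)^{k-1}=F. \qquad\square$$

**Proof of Theorem 2(a).** Take a shortest word in each class and write it in the form (1) with $s\le F$. It has no factor $a^{n+1}$, because shortening such a factor to $a^n$ destroys no subword of length at most $n$. So there are at most $kn+1$ choices for each $z_i$, and $k$ choices for each $c_i$. With $Q=k(kn+1)$, we get
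$$C_k(n)\le\sum_{s=1}^{\lfloor F\rfloor}\frac{Q^s}{k}<\frac{2Q^F}{k}\le Q^F. \qquad\square$$

## 3. The lower bound

**Proof of Theorem 2(b).** Let the letters be $a_1,\dots,a_k$. Define
$$W_1=\{a_1^i:0\le i\le e\},\qquad W_{j+1}=\{x_0\,a_{j+1}\,x_1\cdots a_{j+1}\,x_q : x_0,\dots,x_q\in W_j\}.$$
The letter $a_{j+1}$ does not appear in words of $W_j$. Hence $|W_{j+1}|=|W_j|^{q+1}$, and $|W_k|=(e+1)^{(q+1)^{k-1}}$.

Say that $u$ *separates* two words if it is a subword of exactly one of them. Distinct words of $W_1$ are separated by a word of length at most $e$.

Now write $a=a_{j+1}$. The word $a^iua^{q-i}$ is a subword of $x_0ax_1\cdots ax_q\in W_{j+1}$ if and only if $u$ is a subword of $x_i$, because an occurrence must use all $q$ copies of $a$. Distinct words of $W_{j+1}$ differ in some component $x_i$. So passing from $W_j$ to $W_{j+1}$ increases the length needed for separation by at most $q$.

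Distinct words of $W_k$ are therefore separated by a word of length at most $e+(k-1)q\le n$, and so they lie in distinct classes. $\square$

## 4. Deducing Theorem 1 and Corollary 3

**Lower bound in Theorem 1.** If $n<k$, the left side is negative and there is nothing to prove. Otherwise apply Theorem 2(b) with $e=q=\lfloor n/k\rfloor$, and use $q+1>n/k\ge1$.

**Upper bound in Theorem 1.** By Theorem 2(a), it suffices to have $k^2n+k\le n^{k\log k}$. This holds whenever $nk^{k-2}\ge5$, since then
$$n^{k\log k}=k^k\left(\frac n2\right)^{k\log k}\ge\frac{k^kn^2}{4}\ge\frac54\,k^2n\ge k^2n+k .$$

Only the three cases $k=2$, $n\in\{2,3,4\}$ remain, and for these the trivial count is enough. The class of a word of length at least $n$ is determined by its set of subwords of length exactly $n$, and there are fewer than $2^n$ shorter words. Thus $C_2(n)<2^{2^n}+2^n$. For $n=2,3,4$ this gives $\log C_2(n)<5,\ 9,\ 17$, respectively. The required bounds $2(n+1)\log n$ are $6$, $8\log3>12$ and $20$. $\square$

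**Proof of Corollary 3.** For fixed $k$, Theorem 2(a) gives
$$\log C_k(n)<F\log(k^2n+k)=(1+o(1))\left(\frac n{k-1}\right)^{k-1}\log n .$$
Theorem 2(b), with $e=\lfloor n/\log n\rfloor$ and $q=\lfloor (n-e)/(k-1)\rfloor$, gives
$$\log C_k(n)\ge\left(1-\frac1{\log n}\right)^{k-1}\left(\frac n{k-1}\right)^{k-1}(\log n-\log\log n). \qquad\square$$

**Remark.** If only the order of growth is wanted, one can skip the Lemma and delete the *last* position. Let $x$ be nonempty and shortest in its class. Deleting its last letter destroys a subword $b_1\cdots b_m$ with $m\le n$. The leftmost occurrence of this subword gives $x=y_1b_1\cdots y_mb_m$, where $b_i$ does not appear in $y_i$. Since $\sim_n$ is compatible with concatenation, the letters $b_i$ and the classes of the $y_i$ determine the class of $x$. Hence
$$C_k(n)\le\bigl(1+k\,C_{k-1}(n)\bigr)^n.$$
With $C_1(n)=n+1$, this already gives $\log C_k(n)=O(n^{k-1}\log n)$ for fixed $k$. The choice of $p$ in the Lemma is what yields the constants in Theorem 1 and Corollary 3.

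## References

1. P. Fleischmann, J. Höfer, A. Huch and D. Nowotka, *α-β-Factorization and the binary case of Simon's congruence*, 2023. arXiv:2306.14192.
2. J.-J. Hébrard, *An algorithm for distinguishing efficiently bit-strings by their subsequences*, Theoretical Computer Science 82 (1991), 35–49.
3. P. Karandikar, M. Kufleitner and Ph. Schnoebelen, *On the index of Simon's congruence for piecewise testability*, Information Processing Letters 115 (2015), 515–519. arXiv:1310.1278.
4. P. Karandikar and Ph. Schnoebelen, *The height of piecewise-testable languages and the complexity of the logic of subwords*, Logical Methods in Computer Science 15(2) (2019), 6:1–6:27. arXiv:1511.01807.
5. K. Kátai-Urbán, P. P. Pach, G. Pluhár, A. Pongrácz and Cs. Szabó, *On the word problem for syntactic monoids of piecewise testable languages*, Semigroup Forum 84 (2012), 323–332.
6. J. Sakarovitch and I. Simon, *Subwords*, Chapter 6 of M. Lothaire, *Combinatorics on Words*, Addison-Wesley, 1983.
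7. I. Simon, *Piecewise testable events*, in Automata Theory and Formal Languages, Lecture Notes in Computer Science 33, Springer, 1975, 214–222.
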